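\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
Let $G$ be any subgroup of $\GL_n(\Fq)$, acting on the polynomial ring in $n$ variables modulo the $q^m$-th powers of the variables. We prove that for all $m\geq n-1$ the Hilbert series of the invariants is a combination of $n+1$ shifted $(q,t)$-binomial coefficients, with coefficients independent of $m$. Lewis, Reiner, and Stanton predicted a series of this shape for the full general linear group. The dimension of the invariants counts the orbits of $G$ on $(\FF_{q^m})^n$, each with a weight that depends only on its stabilizer. We compute the series and the weight for every group fixing a hyperplane, and we show that the unweighted count fails for some reflection groups. The source of these results is an isomorphism of modules: once $m\geq n-1$, raising $m$ by one tensors the quotient ring with the permutation module on $\Fq^n$. The bound $n-1$ is sharp for $q\geq3$.
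\end{abstract}

\title[Invariants mod Frobenius powers for every finite group]
{Invariants mod Frobenius powers for every finite linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A subgroup $G$ of $\GL_n(\Fq)$ acts on $V=\Fq^n$, on the polynomial ring $S=S(V^*)=\Fq[x_1,\dots,x_n]$, and on each quotient
\[
Q_m=S/\mathfrak m^{[q^m]}=S/(x_1^{q^m},\dots,x_n^{q^m}).
\]
Lewis, Reiner, and Stanton~\cite{LRS} introduced $Q_m$ as a modular counterpart of the parking space of a Coxeter group. They conjectured the Hilbert series of $Q_m^G$ for $G=\GL_n(\Fq)$ and its parabolic subgroups. Drescher and Shepler~\cite{DS} found this series for groups fixing a hyperplane pointwise, when $q$ is prime or the group is the full pointwise stabilizer. They anticipated a theory covering all modular reflection groups. They also suspected that the dimension of the invariants counts orbits for any reflection group, as it does in their cases.

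We give such a theory, and it needs no hypothesis on $G$. It is expressed through the $(q,t)$-binomial coefficients of~\cite{RS}, the polynomials
\[
\qbin{r}{k}{q,t}=\prod_{s=0}^{k-1}\frac{1-t^{q^r-q^s}}{1-t^{q^k-q^s}}\ \in\ \ZZ[t].
\]

\begin{theorem}\label{introhilb}
Let $G$ be any subgroup of $\GL_n(\Fq)$ and set $j=n-1$. There are polynomials $b_0,\dots,b_n\in\ZZ[t]$ such that, for all $m\geq j$,
\[
\Hilb(Q_m^G,t)=\sum_{k=0}^{\min(n,\,m-j)} b_k(t)\ t^{(n-k)(q^m-q^{j+k})}\qbin{m-j}{k}{q,\,t^{q^j}}.
\]
In particular, the series for $n-1\leq m\leq 2n-1$ determine all later ones.
\end{theorem}

The same formula holds for semi-invariants, for the cohomology $H^i(G,Q_m)$, and for the graded multiplicity of each indecomposable summand of $Q_m$; see Theorem~\ref{hilb}. It rests on the following description of $Q_m$ as a module. We write $\Perm(Y)$ for the permutation module over $\Fq$ on a $G$-set $Y$, and we note that $V^r\cong(\FF_{q^r})^n$ as $G$-sets.

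\begin{theorem}\label{intromodule}
For all $m\geq i\geq n-1$, there is an isomorphism of ungraded $\GL_n(\Fq)$-modules
\[
Q_m\ \cong\ Q_i\otimes\Perm(V^{m-i}).
\]
If $q\geq3$ and $n\geq2$, there is no such isomorphism for $m=n-1$ and $i=n-2$.
\end{theorem}

We then obtain the correct general form of the orbit count.

\begin{cor}\label{introorbits}
Each subgroup $H$ of $\GL_n(\Fq)$ has a weight $w(H)\in\QQ$ such that, for every $G\leq\GL_n(\Fq)$ and every $m\geq n-1$,
\[
\dim Q_m^G=\sum_{v\in V^m/G}w(G_v),
\]
where $v$ runs over orbit representatives and $G_v$ is the stabilizer of $v$.
\end{cor}

We compute the Hilbert series and the weight of every group fixing a hyperplane over any finite field, which completes the local theory of~\cite{DS}. The weights need not be $1$. The unweighted count fails for $\SL_n(\Fq)$ when $n\geq2$ and $q$ is not prime, and for $\mathrm O_3(\FF_p)$ when $p\geq5$. Both are reflection groups with polynomial rings of invariants. We also show that the unweighted count holds for all $m$ exactly when it holds for $m=2n-1$. For general $G$ we do not obtain closed forms for the $b_k$, nor do we claim that their coefficients are nonnegative.

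\begin{example}\label{introexample}
Take $G=\SL_2(\FF_4)$ and $z=4^m$ with $m\geq1$. The stabilizers are $G$, the transvection groups of order $4$, and the trivial group. In Section~\ref{sec:orbits} we find that their weights are $7/4$, $5/4$, and $1$, and that
\[
\dim Q_m^G=\frac{(z+6)(z+14)}{60},\qquad\text{whereas}\qquad |V^m/G|=\frac{(z+4)(z+11)}{60}.
\]
\end{example}

\subsection*{Outline}
Section~\ref{sec:motivation} places these results among earlier work. In Section~\ref{sec:points} we deform $Q_m$ to a ring supported on finitely many points. We construct an invariant substitute for a Frobenius splitting in Section~\ref{sec:operator} and use it in Section~\ref{sec:module} to show that the deformation does not change the module. We prove Theorem~\ref{introhilb} in Section~\ref{sec:hilb}, treat groups fixing a hyperplane in Section~\ref{sec:hyperplane}, and count orbits in Section~\ref{sec:orbits}. Section~\ref{sec:sharp} shows that the bound in Theorem~\ref{intromodule} is sharp.

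\section{Motivation}\label{sec:motivation}

\subsection*{Catalan numbers and the Koszul complex}
Suppose that $|G|$ is prime to $q$. Taking invariants is then exact, and the Koszul complex on $x_1^{q^m},\dots,x_n^{q^m}$ gives
\[
\Hilb(Q_m^G,t)=\sum_{i=0}^n(-t^{q^m})^i\,\Hilb\big((S\otimes{\textstyle\bigwedge^i}V^*)^G,t\big),
\]
where only the degree in $S$ is recorded on the right. For a reflection group with degrees $d_1,\dots,d_n$, Solomon's theorem~\cite{Solomon} turns this sum into the Catalan product $\prod_i(1-t^{q^m+d_i-1})/(1-t^{d_i})$. This argument breaks down for modular groups. Theorem~\ref{introhilb} shows that its qualitative conclusion survives: the series is a polynomial of degree at most $n$ in $t^{q^m}$, with coefficients in $\QQ(t)$.

\subsection*{The conjecture of Lewis, Reiner, and Stanton}
The series conjectured in~\cite{LRS} for $G=\GL_n(\Fq)$ is
\[
\sum_{k=0}^{\min(n,m)}t^{(n-k)(q^m-q^k)}\qbin{m}{k}{q,t}.
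\]
This is the formula of Theorem~\ref{introhilb} with $j=0$ and every $b_k=1$. Ha, Hai, and Nghia proved the parabolic version for the Borel subgroup~\cite{HHN} and for $n\leq3$~\cite{HHNlow}; see also~\cite{Goyal,Phuc,Xuan}. These papers, like~\cite{DS}, construct explicit invariants for particular groups. We do not evaluate the $b_k$ for $\GL_n(\Fq)$ here. Our aim is to explain why a formula of this shape exists for every group.

\subsection*{Module structure}
Lewis, Reiner, and Stanton showed that $Q_m$ and $\Perm(V^m)$ have the same composition factors, although they are not isomorphic in general; compare Kuhn~\cite{Kuhn}. Composition factors do not determine invariants, and Theorem~\ref{intromodule} supplies an actual isomorphism. For arbitrary $G$, the leading term $q^{mn}/|G|$ of $\dim Q_m^G$ follows from the asymptotic results of Hashimoto and Symonds~\cite{HaSy}. Karagueuzian and Symonds~\cite{KS} proved that $S$ has only finitely many isomorphism types of indecomposable summands. We recover their finiteness statement in Remark~\ref{KSremark}.

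\section{Frobenius powers and rational points}\label{sec:points}

Throughout, $G$ is a subgroup of $\GL_n(\Fq)$, $p$ is the characteristic, and $S_d$ is the degree $d$ part of $S$. The stabilizer of a tuple $v\in V^r$ is the pointwise stabilizer $G_X$ of the subspace $X$ that it spans. For any $G$-module $M$,
\begin{equation}\label{shapiro}
\big(M\otimes\Perm(V^r)\big)^G\cong\bigoplus_{v\in V^r/G}M^{G_v}.
\end{equation}
We define the Dickson invariants $D_0,\dots,D_{n-1}$ by
\begin{equation}\label{dickson}
\prod_{\ell\in V^*}(T-\ell)=T^{q^n}+\sum_{s=0}^{n-1}D_s\,T^{q^s}.
\end{equation}
They have degrees $q^n-q^s$ and generate the invariants of $\GL_n(\Fq)$ in $S$~\cite{Dickson}. Substituting $T=\ell$ shows that $\ell^{q^n}\in(D_0,\dots,D_{n-1})$ for each linear form $\ell$.

\subsection*{A deformation}
For $m>i\geq0$, set
\[
B_{m,i}=S/(x_1^{q^m}-x_1^{q^i},\ \dots,\ x_n^{q^m}-x_n^{q^i}).
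\]
The case $i=0$ is the ring of functions on $(\FF_{q^m})^n$ that underlies the comparison in~\cite{LRS}. The ideal contains $\ell^{q^m}-\ell^{q^i}$ for all $\ell\in V^*$, so it is $G$-stable. The ring $B_{m,i}$ is graded by degree modulo $q^m-q^i$. It is also filtered by degree, and $\gr B_{m,i}=Q_m$, since the monomials with all exponents below $q^m$ form a basis of both rings.

\begin{lemma}\label{crt}
Let $r=m-i\geq1$. After extending scalars to $\FF_{q^r}$, the $G$-modules $B_{m,i}$ and $Q_i\otimes\Perm(V^r)$ are isomorphic. Consequently,
\[
\sum_{v\in V^r/G}\dim Q_i^{G_v}\ =\ \dim B_{m,i}^G\ \leq\ \dim Q_m^G.
\]
\end{lemma}

\begin{proof}
We have $T^{q^m}-T^{q^i}=\prod_{c\in\FF_{q^r}}(T-c)^{q^i}$. By the Chinese remainder theorem, sending $f$ to the function $v\mapsto f(x+v)$ identifies $\FF_{q^r}\otimes B_{m,i}$ with the space of functions from $(\FF_{q^r})^n$ to $\FF_{q^r}\otimes Q_i$. This identification is equivariant. The equality now follows from~\eqref{shapiro}, and the inequality follows from $\gr(B_{m,i}^G)\subset Q_m^G$.
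\end{proof}

The next lemma separates the origin from the other points while keeping track of the grading.

\begin{lemma}\label{fitting}
As a $G$-module graded modulo $q^m-q^i$,
\[
B_{m,i}\cong Q_i\oplus B^{(0)}\oplus\dots\oplus B^{(n-1)},
\]
where each $B^{(s)}$ is a graded $G$-stable ideal on which $D_s$ acts bijectively.
\end{lemma}

\begin{proof}
Let $M$ be a graded $G$-stable ideal of $B=B_{m,i}$. For large $N$, Fitting's lemma gives $M=D_s^NM\oplus\ker(D_s^N|_M)$. Both summands are graded $G$-stable ideals, and $D_s$ acts bijectively on the first. Start with $M=B$ and apply this for $s=0,\dots,n-1$, each time to the kernel from the previous step. We obtain $B=B'\oplus\bigoplus_sB^{(s)}$, with every $D_s$ nilpotent on $B'$.

The natural surjection $B\to Q_i$ kills each $B^{(s)}$, because $D_s$ is nilpotent on $Q_i$. It therefore induces a surjection $B'\to Q_i$, where we view $B'$ as the quotient ring $B/\bigoplus_sB^{(s)}$. Each variable $x$ is nilpotent in $B'$ by~\eqref{dickson}. The relation $x^{q^i}(x^{q^m-q^i}-1)=0$ then forces $x^{q^i}=0$ in $B'$. Hence $B'\to Q_i$ is an isomorphism.
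\end{proof}

\section{An invariant splitting operator}\label{sec:operator}

A Frobenius splitting of $S$ is a linear map $\theta$ with $\theta(1)=1$ and $\theta(h^qf)=h\,\theta(f)$. In general no such map commutes with $G$. We ask instead that the second rule hold only when $h$ is itself a high enough Frobenius power.

\begin{definition}\label{level}
An integer $j\geq0$ is a \emph{splitting level} for $G$ if there is a $G$-equivariant $\Fq$-linear map $\theta\colon S\to S$ such that
\begin{enumerate}
\item $\theta(1)=1$;
\item $\theta(h^{q^{j+1}}f)=h^{q^j}\theta(f)$ for all $f,h\in S$;
\item $\theta(S_e)\subset S_{e/q}$ for all $e$, where $S_{e/q}=0$ if $q\nmid e$.
\end{enumerate}
\end{definition}

A splitting level for $G$ is also one for each subgroup, and so is any larger integer. We build $\theta$ from two classical operators.

\subsection*{The Cartier operator}
We use multi-indices $a\in\ZZ_{\geq0}^n$ and write $\one=(1,\dots,1)$. Summing a monomial over $V$ gives
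\begin{equation}\label{powersum}
\sum_{v\in V}v^a=\begin{cases}(-1)^n&\text{if each $a_s$ is a positive multiple of $q-1$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Define a linear map $C\colon S\to S$ by $C(x^{qa+(q-1)\one})=x^a$, with $C$ zero on all other monomials (see~\cite[Section~1.3]{BK}). It satisfies $C(h^qf)=h\,C(f)$.

\begin{lemma}\label{cartier}
The map $C$ commutes with $\GL_n(\Fq)$.
\end{lemma}

\begin{proof}
The ring $S$ is generated over its subring of $q$-th powers by monomials of degree at most $n(q-1)$. So a linear map obeying the rule $C(h^qf)=h\,C(f)$ is determined by its values in those degrees. Now $C$ vanishes in degrees below $n(q-1)$. In degree $n(q-1)$ it equals $f\mapsto(-1)^n\sum_{v\in V}f(v)$ by~\eqref{powersum}. This description of $C$ does not involve coordinates.
\end{proof}

\subsection*{Hasse derivatives}
Define $\del^{(a)}\colon S\to S$ by $f(x+y)=\sum_a(\del^{(a)}f)(x)\,y^a$. Taking the part of degree $d$ in $y$ is an equivariant operation. Hence the tensor
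\begin{equation}\label{tensor}
\sum_{|a|=d}\del^{(a)}\otimes x^a\ \in\ \End(S)\otimes S_d
\end{equation}
is invariant under $\GL_n(\Fq)$, which acts on $\End(S)$ by conjugation. Every term of $h(x+y)^{q^j}-h(x)^{q^j}$ has degree at least $q^j$ in $y$, so
\begin{equation}\label{commute}
\del^{(a)}(h^{q^j}f)=h^{q^j}\del^{(a)}f\qquad\text{for }|a|<q^j.
\end{equation}

\begin{prop}\label{operator}
Let $g\in S^G$ be homogeneous of degree $(q-1)(d+n)$, with $d\geq0$, and suppose that $\sum_{v\in V}g(v)\neq0$. Then every $j$ with $q^j>d$ is a splitting level for $G$.
\end{prop}

\begin{proof}
Define
\[
\theta_0(f)=\sum_{|a|=d}\del^{(a)}\,C(x^a\,g\,f).
\]
This map commutes with $G$, since $g$ is invariant, $C$ is equivariant, and the tensor~\eqref{tensor} is invariant. It satisfies condition (2) by~\eqref{commute} and the rule $C(h^qf)=h\,C(f)$. If $f\in S_e$, then $x^agf$ has degree $e+qd+n(q-1)$. Its image under $C$ lies in $S_{e/q+d}$, and is zero if $q\nmid e$. This gives condition (3).

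For $f=1$, the polynomial $C(x^ag)$ has degree $d$, and $\del^{(a)}$ extracts its coefficient of $x^a$. That is the coefficient of $x^{qa+(q-1)\one}$ in $x^ag$, which is the coefficient of $x^{(q-1)(a+\one)}$ in $g$. Summing over $a$ and using~\eqref{powersum}, we find
\[
\theta_0(1)=(-1)^n\sum_{v\in V}g(v)\neq0.
\]
Take $\theta=\theta_0/\theta_0(1)$.
\end{proof}

The scalar $\theta_0(1)$ is the trace of $f\mapsto C(gf)$ on $S_d$. Its evaluation as a sum over rational points is the calculation behind the Chevalley--Warning theorem and Fulton's trace formula~\cite{Fulton}.

\begin{cor}\label{levels}
The integer $n-1$ is a splitting level for every $G\leq\GL_n(\Fq)$. If a Sylow $p$-subgroup of $G$ permutes a basis of $V$, then $0$ is a splitting level.
\end{cor}

\begin{proof}
Evaluating~\eqref{dickson} at a nonzero $v\in V$ gives $(T^q-T)^{q^{n-1}}$, so $D_{n-1}(v)=-1$. Thus $\sum_vD_{n-1}(v)=-(q^n-1)=1$. The degree of $D_{n-1}$ is $(q-1)q^{n-1}$, so Proposition~\ref{operator} applies with $d=q^{n-1}-n$, and $0\leq d<q^{n-1}$.

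If a Sylow $p$-subgroup $P$ permutes the coordinates $x_1,\dots,x_n$, take $d=0$ and $g=\sum_{\sigma\in G/P}\sigma(x_1\cdots x_n)^{q-1}$. Then $\sum_vg(v)=(-1)^n[G:P]\neq0$.
\end{proof}

\begin{example}
For $\GL_2(\FF_4)$ we have $d=2$ and
$D_1=x_1^{12}+x_1^9x_2^3+x_1^6x_2^6+x_1^3x_2^9+x_2^{12}$. The operator is
\[
\theta(f)=\del^{(2,0)}C(x_1^2D_1f)+\del^{(1,1)}C(x_1x_2D_1f)+\del^{(0,2)}C(x_2^2D_1f).
\]
The three middle terms of $D_1$ give $\theta(1)=1+1+1=1$.
\end{example}

\section{Decomposition of the quotient ring}\label{sec:module}

We now insert $\theta$ into Taylor's formula. This produces a linear automorphism of $S$ that carries $\mathfrak m^{[q^m]}$ to its deformation.

\begin{prop}\label{transport}
Let $j$ be a splitting level for $G$ and let $m>i\geq j$. Then $Q_m\cong B_{m,i}$ as $G$-modules graded modulo $q^m-q^i$.
\end{prop}

\begin{proof}
Let $\theta$ be as in Definition~\ref{level}. Define $\eta\colon S\to S$ to be the iterate $\theta^{m-i}$ on $S_e$ when $q^m$ divides $e$, and zero on the other $S_e$. Then $\eta$ is equivariant, and for $\ell\in V^*$ and $s\geq0$,
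\[
\eta(1)=1,\qquad \eta(\ell^{q^m}f)=\ell^{q^i}\eta(f),\qquad \eta(S_{sq^m})\subset S_{sq^i}.
\]
Define $\Theta(f)$ by expanding $f(x-y)$, applying $\eta$ in the variables $y$, and then setting $y=x$. Explicitly,
\[
\Theta(f)=\sum_a(-1)^{|a|}\,\del^{(a)}(f)\,\eta(x^a).
\]
Each of the three steps is equivariant, so $\Theta$ is too. Since $\ell(x-y)^{q^m}=\ell(x)^{q^m}-\ell(y)^{q^m}$, we have
\begin{equation}\label{intertwine}
\Theta(\ell^{q^m}f)=(\ell^{q^m}-\ell^{q^i})\,\Theta(f)\qquad\text{for all }\ell\in V^*,\ f\in S.
\end{equation}

Let $f\in S_e$. The term $a=0$ of $\Theta(f)$ is $f$. Any other nonzero term has $|a|=sq^m$ with $s\geq1$, and so has degree $e-s(q^m-q^i)$. Thus $\Theta$ is unitriangular with respect to degree, hence bijective, and it preserves degree modulo $q^m-q^i$. By~\eqref{intertwine} and surjectivity, $\Theta$ maps $\mathfrak m^{[q^m]}$ onto the ideal defining $B_{m,i}$. It therefore induces the required isomorphism.
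\end{proof}

\begin{theorem}\label{module}
Let $j$ be a splitting level for $G$, for instance $j=n-1$. For all $m\geq i\geq j$,
\[
Q_m\cong Q_i\otimes\Perm(V^{m-i})\qquad\text{and}\qquad\dim Q_m^G=\sum_{v\in V^{m-i}/G}\dim Q_i^{G_v}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{transport} and the case $r=1$ of Lemma~\ref{crt} give $Q_{i+1}\cong B_{i+1,i}\cong Q_i\otimes\Perm(V)$ over $\Fq$, for every $i\geq j$. Iterate, and apply~\eqref{shapiro}.
\end{proof}

This proves the first part of Theorem~\ref{intromodule}. It also decides when the two representations compared in~\cite{LRS} are isomorphic.

\begin{cor}\label{permutation}
Let $m\geq1$. Then $Q_m\cong\Perm(V^m)$ as $G$-modules if and only if a Sylow $p$-subgroup of $G$ permutes a basis of $V$.
\end{cor}

\begin{proof}
The condition is sufficient by Corollary~\ref{levels} and Theorem~\ref{module} with $i=0$. Conversely, $V^*$ is a graded piece of $Q_m$, so it is a summand of a permutation module. Transitive permutation modules of a $p$-group are indecomposable in characteristic $p$. By the Krull--Schmidt theorem, $V^*$ restricts to a permutation module for a Sylow $p$-subgroup, and then so does $V$.
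\end{proof}

\begin{remark}\label{KSremark}
For $m\geq n-1$, Theorem~\ref{module} writes $Q_m$ as a direct sum of copies of the finitely many induced modules $\operatorname{Ind}_{G_X}^GQ_{n-1}$. Each $S_d$ is a graded piece of $Q_m$ for large $m$. This recovers the finiteness statement of~\cite{KS}.
\end{remark}

\section{Hilbert series for an arbitrary group}\label{sec:hilb}

Call an integer-valued function $\chi$ on isomorphism classes of finite-dimensional $G$-modules \emph{additive} if $\chi(M\oplus M')=\chi(M)+\chi(M')$. Examples are $\dim M^G$, $\dim\Hom_G(N,M)$, $\dim H^i(G,M)$, and the multiplicity of a fixed indecomposable summand. For a graded module we put $\chi(M,t)=\sum_d\chi(M_d)\,t^d$. If $M$ is only graded modulo $L$, this is defined modulo $t^L-1$.

Proposition~\ref{transport} preserves degrees only modulo $q^m-q^i$. We recover the full grading by letting $i$ vary and interpolating.

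\begin{lemma}\label{interpolate}
For $m\geq j$, let $H_m\in\ZZ[t]$ have degree at most $nq^m$. Suppose that there is a nonzero $\Delta\in\ZZ[t]$ with
\[
\Delta\cdot(H_m-H_i)\equiv0\pmod{t^{q^m-q^i}-1}\qquad\text{for all }m>i\geq j.
\]
Then there is $\Phi\in\QQ(t)[T]$, of degree at most $n$ in $T$, such that $H_m=\Phi(t^{q^m})$ for all $m\geq j$.
\end{lemma}

\begin{proof}
Fix a set $I$ of $n+1$ integers, each at least $j$. Let $\Phi_I\in\QQ(t)[T]$ be the polynomial of degree at most $n$ with $\Phi_I(t^{q^i})=H_i$ for $i\in I$. Choose a nonzero $R\in\QQ[t]$ with $R\,\Phi_I\in\QQ[t,T]$. For $m>\max I$, the polynomial
\[
Z_m=\Delta\cdot R\cdot\big(H_m-\Phi_I(t^{q^m})\big)\in\QQ[t]
\]
has degree at most $nq^m+c$, with $c$ independent of $m$.

Let $i\in I$, and let $\zeta$ be a complex number with $\zeta^{q^m-q^i}=1$. Since $\zeta^{q^m}=\zeta^{q^i}$, the polynomial $R\,\Phi_I$ takes the value $R(\zeta)H_i(\zeta)$ at $(t,T)=(\zeta,\zeta^{q^m})$. Hence $Z_m(\zeta)=0$ by hypothesis. The groups of roots of unity for distinct $i,i'\in I$ have $\gcd(q^m-q^i,q^m-q^{i'})\leq|q^i-q^{i'}|$ elements in common. So $Z_m$ has at least $(n+1)q^m-c'$ distinct roots, with $c'$ independent of $m$. It follows that $Z_m=0$ for all large $m$.

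Thus $H_m=\Phi_I(t^{q^m})$ for all large $m$. Any two of the polynomials $\Phi_I$ now agree at infinitely many points, so they all equal a single $\Phi$. Every $m\geq j$ belongs to some $I$, which gives $H_m=\Phi(t^{q^m})$.
\end{proof}

\begin{theorem}\label{hilb}
Let $\chi$ be additive and let $j$ be a splitting level for $G$, for instance $j=n-1$. There are unique $b_0,\dots,b_n\in\ZZ[t]$ such that, for all $m\geq j$,
\[
\chi(Q_m,t)=\sum_{k=0}^{\min(n,\,m-j)} b_k(t)\ t^{(n-k)(q^m-q^{j+k})}\qbin{m-j}{k}{q,\,t^{q^j}}.
\]
More generally, this holds for any $j\geq0$ such that
\begin{equation}\label{congruence}
\chi(Q_m,t)\equiv\chi(B_{m,i},t)\pmod{t^{q^m-q^i}-1}\qquad\text{for all }m>i\geq j.
\end{equation}
\end{theorem}

\begin{proof}
A splitting level satisfies~\eqref{congruence} by Proposition~\ref{transport}, so we assume only~\eqref{congruence}. Put $H_m=\chi(Q_m,t)$, which has degree at most $n(q^m-1)$, and put $\Delta=\prod_{s=0}^{n-1}(1-t^{q^n-q^s})$.

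In Lemma~\ref{fitting}, multiplication by $D_s$ is a $G$-automorphism of $B^{(s)}$ that raises degree by $q^n-q^s$. So $1-t^{q^n-q^s}$ annihilates $\chi(B^{(s)},t)$ modulo $t^{q^m-q^i}-1$. Therefore
\[
\Delta\cdot H_m\equiv\Delta\cdot\chi(B_{m,i},t)\equiv\Delta\cdot H_i\pmod{t^{q^m-q^i}-1}.
\]
Lemma~\ref{interpolate} gives a polynomial $\Phi$ with $H_m=\Phi(t^{q^m})$ for $m\geq j$.

For $0\leq k\leq n$, consider the polynomial of degree $n$ in $T$
\[
\beta_k(T)=\big(T\,t^{-q^{j+k}}\big)^{n-k}\ \prod_{s=0}^{k-1}\frac{1-T\,t^{-q^{j+s}}}{1-t^{q^{j+k}-q^{j+s}}}.
\]
For $m\geq j+k$, its value at $T=t^{q^m}$ is the factor multiplying $b_k$ in the statement. For $j\leq m<j+k$, that value is zero. The matrix $\big(\beta_k(t^{q^{j+r}})\big)_{0\leq k,r\leq n}$ is thus unitriangular with entries in $\ZZ[t]$. Hence there are unique $b_k\in\ZZ[t]$ such that $\sum_kb_k\beta_k$ and $\Phi$ agree at the $n+1$ points $t^{q^j},\dots,t^{q^{j+n}}$. These two polynomials are then equal.
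\end{proof}

Taking $\chi(M)=\dim M^G$ proves Theorem~\ref{introhilb}. The coefficients carry the following information.

\begin{cor}\label{coefficients}
Let $\chi(M)=\dim M^G$, let $j$ be a splitting level, and let $Y_k$ be the set of linearly independent $k$-tuples in $V$. Then
\[
b_k(1)=\sum_{v\in Y_k/G}\dim Q_j^{G_v}\qquad\text{and}\qquad b_n(t)=\Hilb(S^G,t)\prod_{s=0}^{n-1}\big(1-t^{q^{j+n}-q^{j+s}}\big).
\]
\end{cor}

\begin{proof}
View $V^r$ as the set of linear maps $\Fq^r\to V$ and sort these maps by their kernels. This decomposes $V^r$ into $\qbin{r}{k}{q}$ copies of $Y_k$ for each $k$. At $t=1$ the $(q,t)$-binomial coefficient becomes $\qbin{r}{k}{q}$. Comparing Theorems~\ref{module} and~\ref{hilb} at $m=j+r$ for $r=0,\dots,n$ gives the first formula. For the second, let $m\to\infty$ in $\ZZ[[t]]$. The left side of Theorem~\ref{hilb} tends to $\Hilb(S^G,t)$, and the terms with $k<n$ tend to zero.
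\end{proof}

\section{Groups fixing a hyperplane}\label{sec:hyperplane}

In this section $G$ fixes the hyperplane $\ker x_n$ pointwise and $q$ is arbitrary. Then $G=K\rtimes\langle\gamma\rangle$, where $K$ is the kernel of the determinant and $\gamma$ is diagonalizable of order $e$ dividing $q-1$. We choose coordinates so that $\gamma$ fixes $x_1,\dots,x_{n-1}$ and scales $x_n$. The group $K$ is identified with an additive subgroup of $\Fq^{n-1}$, where $u\in K$ acts by $x_i\mapsto x_i+u_ix_n$ for $i<n$.

Let $\Lambda_s$ be the $\Fq$-span of the functions $u\mapsto u_i^{p^r}$ on $K$, for $i<n$ and $0\leq r\leq s$. Put $\Lambda_{-1}=0$ and $r_s=\dim\Lambda_s/\Lambda_{s-1}$. The $p$-th power map sends $\Lambda_s/\Lambda_{s-1}$ onto $\Lambda_{s+1}/\Lambda_s$, so $n-1\geq r_0\geq r_1\geq\cdots$. We have $r_s=0$ once $p^s\geq q$. Every additive map $K\to\Fq$ is given by an additive polynomial, so $\sum_sr_s=\log_p|K|$. For $1\leq i<n$, define a power $d_i$ of $p$ by the condition
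\[
p^s<d_i\iff i\leq r_s .
\]
Then $d_i\leq q$ and $d_1\cdots d_{n-1}=|K|$. Write $\langle c\rangle$ for the least power of $p$ that is at least $c$.

\begin{theorem}\label{local}
If $G$ fixes a hyperplane and $m\geq1$, then
\[
\Hilb(Q_m^G,t)=\sum_{\substack{0\leq b<q^m\\ e\,\mid\, b}}t^b\ \prod_{i=1}^{n-1}\frac{1-t^{q^m}}{1-t^{\min(d_i,\,\langle q^m-b\rangle)}}.
\]
\end{theorem}

\begin{proof}
A form $y=\sum_{r\leq s}\sum_{i<n}c_{r,i}\,x_i^{p^r}x_n^{p^s-p^r}$ of degree $p^s$ satisfies
\[
u(y)=y+\lambda(u)\,x_n^{p^s},\qquad\text{where}\quad\lambda(u)=\sum c_{r,i}\,u_i^{p^r}.
\]
By the definition of $r_s$, we may choose such forms $y_{s,1},\dots,y_{s,n-1}$, with functions $\lambda_{s,1},\dots,\lambda_{s,n-1}$, so that the following hold:
\begin{itemize}
\item modulo $x_n$, the $y_{s,i}$ are the $p^s$-th powers of a basis of the linear forms in $x_1,\dots,x_{n-1}$;
\item the $\lambda_{s,i}$ with $i\leq r_s$ give a basis of $\Lambda_s/\Lambda_{s-1}$;
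\item $\lambda_{s,i}=0$ for $i>r_s$.
\end{itemize}
Modulo $x_n$, the products $\prod_iy_{s,i}^{a_i}$ with $0\leq a_i<p$ form a basis of the $p^s$-th powers in $\Fq[x_1,\dots,x_{n-1}]$ over the $p^{s+1}$-th powers. Therefore $Q_m$ has the basis
\begin{equation}\label{basis}
x_n^b\prod_{s:\ p^s<q^m}\ \prod_{i<n}y_{s,i}^{a_{s,i}},\qquad 0\leq b<q^m,\quad 0\leq a_{s,i}<p.
\end{equation}

For $i\leq r_s$, let $\xi_{s,i}$ be the linear operator on $Q_m$ that acts on this basis as $x_n^{p^s}\del/\del y_{s,i}$, with the $y_{s,i}$ treated as independent symbols. These operators commute and have zero $p$-th powers. In the algebra that they generate, let $J$ be the nilpotent ideal generated by them. By the binomial theorem, $u\in K$ acts as
\[
\prod_{s}\prod_{i\leq r_s}\ \sum_{a<p}\frac{(\lambda_{s,i}(u)\,\xi_{s,i})^a}{a!}\ \equiv\ 1+\sum_{s}\sum_{i\leq r_s}\lambda_{s,i}(u)\,\xi_{s,i}\pmod{J^2}.
\]
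The functions $\lambda_{s,i}$ occurring here are linearly independent. So the operators $u-1$ span $J/J^2$, and hence they generate $J$. Thus $Q_m^K$ is the common kernel of the $\xi_{s,i}$.

Each $\xi_{s,i}$ kills some basis elements and sends the others to nonzero multiples of distinct basis elements. Hence $Q_m^K$ is spanned by the elements~\eqref{basis} that every $\xi_{s,i}$ kills. These are the ones with $a_{s,i}=0$ whenever $p^s<\min(d_i,\,q^m-b)$.

Finally, $\gamma$ has order prime to $p$ and acts on $x_n^bQ_m/x_n^{b+1}Q_m$ by the $b$-th power of a primitive $e$-th root of unity. So $\Hilb(Q_m^G,t)$ counts the basis elements of $Q_m^K$ with $e\mid b$. For fixed $b$ and $i$, each allowed $s$ contributes the factor $(1-t^{p^{s+1}})/(1-t^{p^s})$, and the product over $s$ telescopes.
\end{proof}

The ring $S^G$ is polynomial (see~\cite{LS,HS}). Letting $m\to\infty$ in Theorem~\ref{local} shows that its generators have degrees $d_1,\dots,d_{n-1},e$. When $q=p$ or $e=q-1$, we have $\langle q^m-b\rangle\geq q$ for every $b\neq q^m-1$ in the sum. The formula then has only two kinds of terms and contains the formulas of~\cite{DS}.

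\begin{example}\label{Uexample}
Let $U\leq\SL_2(\FF_4)$ consist of the maps $x_1\mapsto x_1+ux_2$, $x_2\mapsto x_2$ with $u\in\FF_4$. Here $d_1=4$ and $e=1$. With $T=t^{4^m}$,
\[
\Hilb(Q_m^U,t)=(1-T)\left(\frac{1-Tt^{-2}}{(1-t)(1-t^4)}+\frac{Tt^{-2}}{1-t^2}+\frac{Tt^{-1}}{1-t}\right).
\]
The space $Q_1^U$ has the basis $1,\ x_2,\ x_2^2,\ x_2^3,\ x_1^2x_2^2,\ x_1x_2^3,\ x_1^2x_2^3,\ x_1^3x_2^3$. It has dimension $8$, while $U$ has only $7$ orbits on $V$.
\end{example}

\section{Orbits and the dimension of the invariant space}\label{sec:orbits}

We return to an arbitrary $G\leq\GL_n(\Fq)$. Setting $t=1$ in Theorem~\ref{introhilb} shows that there is a polynomial $P_G\in\QQ[z]$ with
\[
\dim Q_m^G=P_G(q^m)\qquad\text{for all }m\geq n-1.
\]
We define the \emph{weight} of $G$ by extrapolating to $m=0$:
\[
w(G)=P_G(1).
\]
By Burnside's lemma, $|V^m/G|$ is also a polynomial in $q^m$, and its value at $1$ is $1$. So $w(G)=1$ whenever $\dim Q_m^G=|V^m/G|$ for all large $m$. By Corollary~\ref{permutation}, this includes all groups of order prime to $p$ and all permutation groups.

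\subsection*{The weighted count}
The following statement contains Corollary~\ref{introorbits}.

\begin{theorem}\label{weights}
For all $m\geq0$, we have $P_G(q^m)=\sum_{v\in V^m/G}w(G_v)$. Moreover,
\[
|G|\,P_G(z)=z^n+\sum_{H}\big(|G_H|\,w(G_H)-1\big)\,z^{n-1}+\text{lower terms},
\]
where $H$ runs over the reflecting hyperplanes of $G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{module}, the identity $P_G(q^mz)=\sum_{v\in V^m/G}P_{G_v}(z)$ holds at $z=q^i$ for every $i\geq n-1$. It therefore holds for all $z$, and we set $z=1$.

The orbit of $v$ has $|G|/|G_v|$ elements, and exactly $\prod_{s<\dim X}(q^m-q^s)$ tuples in $V^m$ span a given subspace $X$. Hence
\[
|G|\,P_G(z)-z^n=\sum_{X\subset V}\big(|G_X|\,w(G_X)-1\big)\prod_{s<\dim X}(z-q^s).
\]
A term vanishes when $G_X$ is trivial, in particular when $X=V$. The second claim follows.
\end{proof}

Thus the second coefficient is determined hyperplane by hyperplane, and the local weights are explicit.

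\begin{cor}\label{localweight}
If $G$ fixes a hyperplane, then in the notation of Section~\ref{sec:hyperplane},
\[
w(G)=1+\sum_{c=1+e,\,1+2e,\,\dots}\left(\prod_{i=1}^{n-1}\frac1{\min(d_i,\langle c\rangle)}-\frac1{|K|}\right),
\]
and $\dim Q_m^G-|V^m/G|=q^{m(n-1)}(w(G)-1)$ for all $m\geq1$. The weight is at least $1$, with equality if and only if $d_i\leq pe$ for all $i$.
\end{cor}

\begin{proof}
Let $w$ be the right side of the displayed formula. Its summands are nonnegative, and a summand vanishes exactly when $\langle c\rangle\geq d_i$ for all $i$. In particular the summands with $c>q$ vanish. Also $w=1$ exactly when $\langle1+e\rangle\geq d_i$ for all $i$, that is, when every $d_i\leq pe$.

Put $t=1$ and $c=q^m-b$ in Theorem~\ref{local}. Then $c$ takes the value $1$ and $(q^m-1)/e$ further values congruent to $1$ modulo $e$. This gives
\[
\dim Q_m^G=q^{m(n-1)}\Big(w+\frac{q^m-1}{|G|}\Big),
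\]
so $w=w(G)$. The $q^{m(n-1)}$ tuples lying in the hyperplane are fixed, and all other orbits are free. So $|V^m/G|$ is given by the same expression with $1$ in place of $w$.
\end{proof}

\begin{example}
Let $G=\SL_2(\FF_4)$. The stabilizer of a line is conjugate to the group $U$ of Example~\ref{Uexample}, and $w(U)=1+(\frac12-\frac14)=\frac54$. The group $G$ is generated by $U$ and the swap of $x_1$ and $x_2$. So $Q_1^G$ has the basis $1,\ x_1^2x_2^2,\ x_1^3x_2^3$. Theorem~\ref{weights} with $m=1$ reads $3=w(G)+w(U)$, which gives $w(G)=\frac74$. For $z=4^m$ we obtain
\[
\dim Q_m^G=\frac74+\frac54\cdot\frac{z-1}{3}+\frac{(z-1)(z-4)}{60}=\frac{(z+6)(z+14)}{60},
\]
as stated in Example~\ref{introexample}.
\end{example}

\subsection*{The unweighted count}
Set $\delta_m(G)=\dim Q_m^G-|V^m/G|$. Since $|V^{i+r}/G|=\sum_{v\in V^r/G}|V^i/G_v|$, Lemma~\ref{crt} and Theorem~\ref{module} give
\begin{equation}\label{defect}
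\delta_{i+r}(G)\ \geq\sum_{v\in V^r/G}\delta_i(G_v),\qquad\text{with equality for }i\geq n-1.
\end{equation}
As $\delta_0=0$ for every group, all $\delta_m(G)$ are nonnegative. The term $v=0$ then shows that $\delta_m(G)$ is weakly increasing in $m$.

\begin{theorem}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $\dim Q_m^G=|V^m/G|$ for all $m\geq0$;
\item $\dim Q_m^G=|V^m/G|$ for $m=2n-1$;
\item $w(G_X)=1$ for every subspace $X$ of $V$.
\end{enumerate}
When they hold, there are $b_0,\dots,b_n\in\ZZ[t]$ such that, for all $m\geq0$,
\[
\Hilb(Q_m^G,t)=\sum_{k=0}^{\min(n,m)}b_k(t)\ t^{(n-k)(q^m-q^k)}\qbin{m}{k}{q,t},
\]
and $b_k(1)$ is the number of $G$-orbits of linearly independent $k$-tuples in $V$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Every subspace is spanned by an $n$-tuple, so~\eqref{defect} with $i=n-1$ and $r=n$ gives $\delta_{n-1}(G_X)=0$ for all $X$. The stabilizers in $G_X$ again have the form $G_{X'}$. The equality in~\eqref{defect} therefore gives $\delta_m(G_X)=0$ for all $m\geq n-1$, and (3) follows. If (3) holds, Theorem~\ref{weights} gives $\delta_m(G)=0$ for $m\geq n-1$, and monotonicity gives (1).

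Now assume (1), and let $m>i\geq0$. By Lemma~\ref{crt} and the nonnegativity of $\delta_i$,
\[
|V^m/G|\leq\dim B_{m,i}^G\leq\dim Q_m^G=|V^m/G|.
\]
So $\gr(B_{m,i}^G)=Q_m^G$. The degree filtration is compatible with the grading modulo $q^m-q^i$, so~\eqref{congruence} holds for $\chi(M)=\dim M^G$ and $j=0$. Theorem~\ref{hilb} gives the series. Sorting tuples by kernel, as in Corollary~\ref{coefficients}, gives the values $b_k(1)$.
\end{proof}

These conditions can fail for reflection groups, even when $S^G$ is a polynomial ring.

\begin{example}
Let $G=\SL_n(\Fq)$ with $n\geq2$ and $q$ not prime. The pointwise stabilizer of a hyperplane has $e=1$ and $d_i=q>p$. Corollary~\ref{localweight} and~\eqref{defect} with $r=n-1$ show that $\dim Q_m^G>|V^m/G|$ for all $m\geq n$.
\end{example}

\begin{example}
The count can fail over a prime field, even when every hyperplane has weight $1$. Let $q=p\geq5$, and let $G=\mathrm O_3(\FF_p)$ be the isometry group of $f=x_1x_2+x_3^2$. It is generated by reflections of order $2$ and has a polynomial ring of invariants~\cite{Smith}. By Witt's theorem it has $p+1$ orbits on $V$.

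The invariants $1,f,\dots,f^{p-1}$ are nonzero in $Q_1$, since $f^k$ contains the monomial $(x_1x_2)^k$. They have degrees at most $2p-2$. Multiplication followed by $C$ is an invariant perfect pairing between degrees $d$ and $3p-3-d$ of $Q_1$. Both $S_0$ and $S_2$ carry a nonzero invariant functional, the latter given by the quadratic form dual to $f$. So $Q_1$ also has invariants in degrees $3p-3$ and $3p-5$, which exceed $2p-2$. Thus $\dim Q_1^G\geq p+2$, and $\dim Q_m^G>|V^m/G|$ for all $m\geq1$.
\end{example}

\section{Sharpness of the bound}\label{sec:sharp}

We finish by proving the second part of Theorem~\ref{intromodule}.

\begin{prop}
Let $q\geq3$, $n\geq2$, and $G=\GL_n(\Fq)$. The $G$-modules $Q_{n-1}$ and $Q_{n-2}\otimes\Perm(V)$ are not isomorphic.
\end{prop}

\begin{proof}
Suppose that they are. Put $a=q^{n-2}$ and $B=B_{n-1,n-2}$. By Lemma~\ref{crt}, $B$ is then isomorphic to $\gr B$. The degree filtration of $B$ must split, by a standard dimension count (compare~\cite{Miyata}). Indeed, for any finite-dimensional module $N$,
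\[
\dim\Hom_G(N,B_{\leq d})\leq\dim\Hom_G(N,B_{<d})+\dim\Hom_G(N,\gr_dB).
\]
Summing over $d$ and using $B\cong\gr B$ shows that each of these is an equality. Taking $N=\gr_dB$ then lifts the identity map of $\gr_dB$ to $B_{\leq d}$.

In particular, there is an equivariant retraction of $B_{\leq qa}$ onto $B_{<qa}=S_{<qa}$. Composing it with $S_{qa}\to B_{\leq qa}$ and with the projection onto $S_a$, we obtain a $G$-map
\[
\tau\colon S_{qa}\to S_a\qquad\text{with}\qquad\tau(x_1^{qa})=x_1^a.
\]
For nonzero $v\in V$, let $N_v\in S_{qa}$ be the product of the linear forms $\ell$ with $\ell(v)=1$. We show that $\tau$ kills every $N_v$ and that $x_1^{qa}$ is a sum of these polynomials. This is a contradiction.

The polynomial $f=\tau(N_v)$ is invariant under $G_v$, and we may take $v=(0,\dots,0,1)$. Then $f$ is unchanged when we add to $x_n$ any of the $q^{n-1}$ linear forms in $x_1,\dots,x_{n-1}$. Since $\deg f<q^{n-1}$, it does not involve $x_n$. So $f$ is an invariant of $\GL_{n-1}(\Fq)$ of degree $q^{n-2}$. This degree is positive and smaller than $q^{n-1}-q^{n-2}$, so $f=0$ by Dickson's theorem.

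Let $h$ be the sum of the $N_v$ over all $v$ with $x_1(v)=1$. It is invariant under the stabilizer of $x_1$. The substitutions $x_i\mapsto x_i+c_ix_1$ for $i\geq2$ have ring of invariants $\Fq[x_1,y_2,\dots,y_n]$, where $y_i=x_i^q-x_1^{q-1}x_i$ (see~\cite{HS}). The group $\GL_{n-1}(\Fq)$ acts linearly on the $y_i$. Its nonconstant homogeneous invariants in the $y_i$ have degree at least $q(q^{n-1}-q^{n-2})>qa$. Hence $h$ is a scalar multiple of $x_1^{qa}$. At the point $v_0=(1,0,\dots,0)$, the summand $N_{v_0}$ takes the value $1$ and the other summands vanish. Therefore $h=x_1^{qa}$.
\end{proof}

\end{document}
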